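\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DEF}{\textbf}
\newcommand{\st}[2]{\langle #1,\ #2\rangle}

\begin{document}

\title[Components of the moduli space of HCMU surfaces]{Connected components of the moduli space of HCMU surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
HCMU surfaces are compact Riemann surfaces with a singular extremal K\"ahler metric whose curvature has umbilical Hessian. Lu and Xu decided when their moduli space is non-empty and found its dimension. We determine its connected components in every positive genus, for arbitrary prescribed angles at the saddle, maximum and minimum points. As soon as there are two saddle points, there are at most three components. They are told apart by hyperellipticity and a parity, except for one family of tori, which has an extra component of a different nature. No genericity of the angles is assumed.
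\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once a class of canonical metrics is known to exist, one would like to know which of them can be deformed into each other. This paper answers the question for HCMU metrics in positive genus.

\subsection{HCMU surfaces}
An \DEF{HCMU surface} is a compact Riemann surface with a conformal metric of finite area and finite Calabi energy, having finitely many conical or cusp singularities, whose curvature $K$ is non-constant and satisfies $K_{,zz}=0$. The notion comes from the work of Calabi \cite{Ca} and X.-X. Chen \cite{Ch} on extremal metrics. Every singularity, and every smooth critical point of $K$, is a maximum, a minimum or a saddle point of $K$. The angle at a saddle point is $2\pi\alpha$ with $\alpha\in\ZZ_{>1}$. If there is a cusp, then the cusps are exactly the minimum points.

Chen, Chen and Wu \cite{CCW} cut such surfaces into footballs. Lu and Xu \cite{LX} turned this into a description by weighted bi-colored graphs, from which they derived the angle constraints and the dimension of the moduli space. They left open the connected components, and also the existence problem when the type of each singularity is prescribed. Components were then counted for spheres with one cone point by Song \cite{So} and Lu--Song \cite{LS}.

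\subsection{Moduli spaces and main results}
Let $\cM=\cM_g(\vec\alpha;\vec\beta;\vec\gamma)$ be the space of genus $g$ HCMU surfaces with saddle points of angles $2\pi\alpha_1,\dots,2\pi\alpha_k$, maximum points of angles $2\pi\beta_1,\dots,2\pi\beta_p$ and minimum points of angles $2\pi\gamma_1,\dots,2\pi\gamma_q$. Smooth extremal points are included with the value $1$, and cusps with the value $0$.

\medskip\noindent\textbf{Convention.}
Surfaces are taken up to orientation-preserving isometry, and their singular points carry no labels. The topology is described in Section \ref{ssec:form}. We always assume the following conditions, which are necessary for $\cM\neq\varnothing$ by \cite[\S4]{LX}: $p,q\geq1$, all $\beta_i$ are positive, the $\gamma_j$ are all positive or all zero, and
\begin{equation}\label{eq:nec}
\sum_{i}(\alpha_i-1)=2g-2+p+q,\qquad R:=\frac{\sum\gamma_j}{\sum\beta_i}<1 .
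\end{equation}

\begin{definition}
If there is no cusp, the \DEF{weights} are $r_i:=\beta_i$ and $s_j:=\gamma_j/R$. If there is exactly one cusp, they are $r_i:=\beta_i$ and $s_1:=\sum\beta_i$. The data are
\begin{itemize}
\item \DEF{symmetric} if $k=2$, $\alpha_1=\alpha_2$, and the lists $r$, $s$ agree up to order;
\item of \DEF{even type} if all $\alpha_i-1$ are even, the $r_i$ are pairwise distinct, and the $s_j$ are pairwise distinct.
\end{itemize}
\end{definition}

\begin{theorem}[Components of the moduli space]\label{thm:main}
Let $g\geq1$ and $k\geq2$. Then $\cM$ is non-empty. If there are at least two cusps, it is connected. Otherwise its components are as follows.
\begin{enumerate}
\item[(A).] There is one hyperelliptic component if the data are symmetric, and none if they are not.
\item[(B).] There are two other components if the data are of even type, and one if they are not, with exactly three exceptions:
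\begin{enumerate}
\item[(E1).] if the data are symmetric, $g=1$ and all $r_i$ are equal, there is none;
\item[(E2).] if the data are symmetric and of even type, and $\vec\alpha=(3,3)$, there is one;
\item[(E3).] if $g=1$, $\vec\alpha=(4,4)$, and the lists $r,s$ are $(a+b,a+b)$ and $(a,a,b,b)$ in some order, with $a\neq b$, there are two.
\end{enumerate}
\end{enumerate}
\end{theorem}

Hyperellipticity is a property of the character 1-form; see Section \ref{sec:count}. The refined moduli space $\cM hcmu_{g,n}(\vec\alpha;\vec T)$ of \cite{LX} is a finite disjoint union of spaces $\cM$, one for each number of smooth maximum points allowed by \eqref{eq:nec}. So the theorem counts its components for every type partition with at least two saddle points. Here is the simplest instance.

\begin{corollary}
Let $g\geq1$, $k\geq2$, and suppose $N:=\sum(\alpha_i-1)-2g+2\geq3$. The space of genus $g$ HCMU surfaces whose only singularities are saddle points of angles $2\pi\alpha_1,\dots,2\pi\alpha_k$ has exactly $\lfloor (N-1)/2\rfloor$ components, one for each pair $p>q>0$ with $p+q=N$.
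\end{corollary}

Indeed, for such data $r=(1,\dots,1)$ with $p>q$, so they are not symmetric, not of even type, and not of type (E3).

\begin{remark}
The case $k=1$ is different and elementary: every combinatorial type of graph is a component by itself (Section \ref{ssec:maps}). Together with Theorem \ref{thm:main} this covers all positive genera. Genus zero is not settled here.
\end{remark}

\subsection{Relation to earlier work}
The character 1-form of an HCMU surface has only simple poles and is real-normalized, in the terminology of \cite{GK,KLS}. Hyperellipticity and spin parity classify the components of strata of differentials by Kontsevich--Zorich \cite{KZ} and Boissy \cite{Bo}. Lee--Wong \cite{LW} treated strata in which sums of residues vanish, and Chen--Gendron--Prado--Tahar \cite{CGPT} treated generic fixed residues in genus zero, where a parity also appears. The non-emptiness in Theorem \ref{thm:main} can also be deduced from Gendron--Tahar \cite{GT}.

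These classifications do not apply to $\cM$, for two reasons. All absolute periods must stay real, so a closed saddle connection can never rotate. And the residues are fixed and arbitrary, so that many saddle connections may be forced to shrink together. We borrow the surgeries of \cite{KZ,EMZ}, the idea of \cite{KZ} of using a large horizontal cylinder as a normal form, and the ``walls have ends'' argument of Bridgeland--Smith \cite[\S5]{BS} (see also \cite[\S4]{BMQS}).

\subsection{Organization of this paper}
Section \ref{sec:maps} translates the problem into weighted maps. Section \ref{sec:deform} shows that all saddle points can be merged, and that a second saddle point lets us imitate the forbidden rotations. Section \ref{sec:words} represents each component by a pair of words. Section \ref{sec:class} classifies these pairs, which bounds the number of components from above. Section \ref{sec:count} constructs the invariants and finishes the count.

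\section{Representing HCMU surfaces as weighted maps}\label{sec:maps}

This section recalls the flat structure behind an HCMU surface and introduces the basic deformation of its graph.

\subsection{Character 1-form}\label{ssec:form}
Put $m_i:=\alpha_i-1$, and let $r,s$ be lists of positive numbers with the same sum. Let $\cF(\vec m)$ be the space of genus $g$ translation surfaces $(M,\omega)$ with labeled zeros of orders $m_i$ and only simple poles, as follows. There are $p$ \DEF{black} poles, which are upward half-infinite horizontal cylinders of circumferences $r_i$, and $q$ \DEF{white} poles, which are downward ones of circumferences $s_j$. The circumference of a pole $u$ is its weight $w(u)$. Poles of the same color and weight are not distinguished. Periods are local coordinates on $\cF(\vec m)$, in an affine space over $H^1(M,\Sigma;\CC)$, where $\Sigma$ is the set of zeros. Let $\cR(\vec m)\subset\cF(\vec m)$ consist of the surfaces on which all closed loops have real periods.

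By \cite[\S2]{LX}, an HCMU surface is glued from bigons with a common metric $dv^2+h(v)^2d\phi^2$, where $h$ depends only on $R$ and on the maximal curvature $K_0$. Put $dy=-dv/(2\pi h)$, with $y=0$ halfway between the extreme values of $K$. Then $y$ takes all real values, and $\omega=d\phi/2\pi+i\,dy$ is a multiple of the character 1-form of \cite{CW,CWX}. Its zeros are the saddle points, and its poles are the extremal points with the weights defined above. Conversely, take $K_0>0$, a surface in $\cR(\vec m)$ and a primitive $y$ of $\operatorname{Im}\omega$. Then $4\pi^2h^2|\omega|^2$ is an HCMU metric with the required angles. When the minimum points are cusps, $s$ is arbitrary.

We give $\cM$ the topology of these parameters. Since $K_0$ and the additive constant of $y$ range over connected sets, $\cM$ has the same components as $\cR(\vec m)$ with its zeros unlabeled. With cusps, one takes the union of the spaces $\cR(\vec m)$ over all $s$.

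\subsection{Weighted maps}\label{ssec:maps}
A \DEF{map} $G$ is a connected bi-colored ribbon graph whose vertices are poles, and which admits positive edge weights $w_e$ satisfying the \DEF{balance equations} $\sum_{e\ni u}w_e=w(u)$. These weights form an open polytope, whose dimension is the cycle rank of $G$.

Let $\eta$ be a real function on the edges with sum zero at each vertex. For each edge $e$ take an infinite vertical strip of width $w_e$, with a marked point on each side, the two differing in height by $\eta_e$. Gluing the strips according to $G$ gives a surface $M(G,w,\eta)\in\cF(\vec m)$. A face with $2m+2$ sides gives a zero of order $m$, and its corners are the vertical separatrices of that zero. A bigon gives a marked regular point. Every surface without vertical saddle connections has this form; this is the strip decomposition used in \cite{LX}.

A generic change of the real parts of the periods destroys all vertical saddle connections, and then $\eta$ can be scaled to zero. Hence every component of $\cR(\vec m)$, and every component of $\cF(\vec m)$, contains some $M(G,w,0)$. We write $[G]\in\pi_0(\cR(\vec m))$ for its component, which does not depend on $w$. If $k=1$, no surface in $\cR(\vec m)$ has a vertical saddle connection, so distinct maps give distinct components.

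\DEF{Breaking up a zero} \cite{KZ} replaces the local form $z^mdz$ by $\prod(z-z_i)^{m_i}dz$, with small distinct $z_i$ and $\sum m_i=m$. It preserves absolute periods and its parameters form a connected set. So it induces maps between the sets of components, both for $\cR$ and for $\cF$, and it may be carried out in stages. For a map $U$ with one face we write $[U]\in\pi_0(\cR(\vec m))$ for the component obtained by breaking up its zero.

\subsection{Necklaces and ears}
Let $G_1,\dots,G_l$ be disjoint maps, $l\geq1$. In each choose a black corner and a white corner, and join the black corner of $G_i$ to the white corner of $G_{i+1}$, cyclically. The result is a map: give the new edges a common small weight and correct the weights inside each $G_i$. The \DEF{turn} $\tau$ moves each end of each new edge to the next corner along its face of $G_i$.

If the two corners of each $G_i$ lie in one face, we call the result a \DEF{necklace}. The $l$ chosen faces are then replaced by two faces. Seen from $G_1$, the rest of the necklace is a \DEF{string} attached to two corners of a face, which it divides into two arcs of odd length. Turning \DEF{slides} the string along this face. If $l=1$, the string is a single edge, called a \DEF{chord}.

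\begin{lemma}[Sliding]\label{lem:slide}
Let $G$ be a necklace on $G_1,\dots,G_l$. Then $[\tau G]=[G]$. If $[G_1]=[G_1']$, then $[G]=[G']$ for some necklace $G'$ on $G_1',G_2,\dots,G_l$. Adding a chord corresponds to breaking up a zero.
\end{lemma}
\begin{proof}
Take surfaces $M(G_i,w_i,0)$. On each, break the zero of the chosen face into two points joined by a short saddle connection of holonomy $v$, the same for all $i$. The cone angles are dictated by the two arcs, and $2\pi$ is allowed. Slit along these saddle connections and glue the slits cyclically, as in \cite{EMZ}. All closed loops still have real periods, and for real $v$ we get the surface of the necklace. Rotating $v$ by $\pi$ performs a turn. The surgery is local, so it can also be done continuously, with $v$ real, along any deformation of the first surface.
\end{proof}

Now consider a facet of the weight polytope of a map $G$, and the set $E$ of $l$ edges that vanish on it. Deleting $E$ lowers the cycle rank by one, so $G-E$ consists of $l$ maps. The weights on $E$ form a positive circulation between them. Hence $E$ joins them cyclically as above.

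If one edge of $E$ separates two different faces, then $G$ is a necklace. If $G=U$ has one face, then one piece $V$ has two faces $A$, $B$, each containing one end of $E$, and the other pieces $N_1,\dots,N_{l-1}$ have one face each. In that situation we write $U=V+E$, where $E$ now includes the $N_i$, and call $E$ an \DEF{ear}. The boundary of $U$ reads
\begin{equation}\label{eq:ear}
A\ \ f_1L_1f_2\cdots L_{l-1}f_l\ \ B\ \ \bar f_lL'_{l-1}\cdots L_1'\bar f_1 .
\end{equation}
Here $f_i,\bar f_i$ are the two sides of the $i$-th edge of the ear, and $L_i,L_i'$ are arcs of odd length forming the boundary of $N_i$. Let $2a$ and $2b$ be the numbers of sides of $A$ and $B$. The map $\tau U=V+\tau E$ is the \DEF{flip} of $U$ along $E$.

\section{Deformations of maps with one face}\label{sec:deform}

We show that every component is some $[U]$, and then that $[U]$ depends only on a component of the larger space $\cF$. From now on $g\geq1$.

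\subsection{Merging the saddle points}

\begin{proposition}\label{prop:merge}
Every component of $\cR(\vec m)$ is $[U]$ for some map $U$ with one face.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:slide} it suffices to prove the following. If $G$ has positive genus and $k\geq2$ faces, bigons allowed, then $[G]$ is represented by a map with $k-1$ faces plus a chord. We use induction on $k$, for all weights at once.

Start from generic weights and alternately add and subtract $t$ along the boundary of one face. This preserves the balance equations and changes only edges that separate two faces. As $t$ grows we reach a facet, so $G$ is a necklace on some $G_1,\dots,G_l$. Their genera add up to that of $G$, so we may assume that $G_1$ has positive genus. If $G_1$ has several faces, then by induction and Lemma \ref{lem:slide} we may assume that it has a chord. This is also a chord of $G$.

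So let $G_1$ have one face, and write $G_1=V+E$ as in \eqref{eq:ear}. The string divides the boundary of $G_1$ into arcs of lengths $d'$ and $d''$. If $d'\leq2a+1$, slide it so that the first arc consists of the last $d'-1$ sides of $A$ and of $f_1$. The string can then carry the weight of $f_1$, and $f_1$ is a chord. The case $d''\leq 2b+1$ is similar.

Otherwise slide the string so that one arc contains $\bar f_1Af_1$ and the other contains $f_lB\bar f_l$. The first and last edges of the ear are then dual to horizontal loops $\delta,\delta'$ based at different zeros $z,z'$. These loops are non-separating and together bound a subsurface. Take generic weights, and lower $z'$ by $t>0$ while the other zeros stay at height $0$. Inside that subsurface, the level set at height $-t/2$ is homologous to $\delta$. So one of its closed leaves is non-separating. It lies in a horizontal cylinder $Z$ between the heights $-t$ and $0$, of circumference $c$, say.

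Let $\Gamma\subset\RR/c\ZZ$ be generated by the lengths of the saddle connections in $\partial Z$. This group is torsion-free. Indeed, since the weights are generic, a relation $n\cdot\mathrm{length}(\zeta)=n'c$ forces $n\zeta=n'[Z]$ in $H_1(M,\Sigma;\ZZ)$, and $[Z]$ is primitive. So $\Gamma$ can be ordered. The zeros on the two boundary circles of $Z$ form translates of finite sets $\Gamma_1,\Gamma_2\subset\Gamma$, and $\max\Gamma_1-\min\Gamma_2$ is a difference in only one way. Hence some twist of $Z$ creates exactly one vertical saddle connection, and it joins two different zeros. Just before this twist, the map of the surface has a single edge whose weight tends to zero. That edge is a chord.
\end{proof}

\subsection{Flips}
From here to the end of Section \ref{sec:class} we assume $k=2$, so that $[U]\in\pi_0(\cR(m_1,m_2))$ with $m_1,m_2\geq1$. Put $d_i:=2m_i+1\geq3$. Then $[U]=[U+e]$ for every chord $e$ that divides the boundary of $U$ into arcs of lengths $d_1$ and $d_2$.

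\begin{proposition}\label{prop:flip}
For every ear, $[\tau U]=[U]$.
\end{proposition}
\begin{proof}
We use induction on the number $l$ of edges in \eqref{eq:ear}. Let $\lambda_1$ and $\lambda_2$ be the lengths of $f_1L_1\cdots f_l$ and of $\bar f_l\cdots L_1'\bar f_1$. Thus $\lambda_1+\lambda_2+2a+2b=d_1+d_2$.

\medskip\noindent\textbf{Case 1.} $\lambda_1<d_1$ and $\lambda_2<d_2$. This includes $l=1$. Write $d_1-\lambda_1=i+j$ with $0\leq i<2a$ and $0<j\leq2b$. Let $e$ cut off the last $i$ sides of $A$, the arc $f_1\cdots f_l$, and the first $j$ sides of $B$. Then $V+e$ has one face and $E$ is a string on it. When $E$ slides by one step, its ends pass over sides of $V$ and not over $e$. The result is $\tau U+e$, and Lemma \ref{lem:slide} applies.

\medskip\noindent\textbf{Case 2.} $\lambda_1\geq d_1$; the case $\lambda_2\geq d_2$ is symmetric. Let $e$ cut off the arc of length $d_1$ that begins with $f_1$. This arc ends $o$ sides after some $f_j$, where $o$ is even. Let $H$ be the part $f_1,N_1,\dots,f_j$ of the ear. Then
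\[ U+e=U'+H,\qquad U'=V+E', \]
where $E'$ is an ear with edges $e,f_{j+1},\dots,f_l$. Moreover $H$ is a string on $U'$. It spans those $o$ sides followed by the side $\bar e$, after which the boundary of $U'$ enters $A$.

Suppose $o\geq2$. Slide $H$ by two steps and delete $e$, which is again a chord. We get a map $U''$ with $[U'']=[U]$. Its ear has $l$ edges, with $\lambda_1$ lowered by $2$ and $\lambda_2$ raised by $2$. This construction commutes with $\tau$, so $[\tau U'']=[\tau U]$ as well. Since $\lambda_2\leq d_2-4$ before the step, repeating it leads to Case 1 or to $o=0$.

Suppose $o=0$. Then $j\geq2$, and $H$ spans a single side. Number the sides of $A$ and of $B$, starting from the ends of the ear. In $V$, add $t$ to the weights along the odd sides of $A$ and subtract $t$ along the even sides. As $t$ grows, the weight of some edge $f$ tends to zero. This edge has a side in $A$ with an even number $i$. Its other side lies in $B$, and it too has an even number, because the two ends of the ear have opposite colors.

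Slide $H$ by $i$ steps, so that it spans side $i$ of $A$, and delete $f$. Since $f$ can be made light, $V':=V+H-f$ is a map, and $[U]=[V'+E']$. Next start from $\tau U+\tau e=\tau U'+\tau H$ and slide $\tau H$ by $i-1$ steps. It arrives in the same position, so $[\tau U]=[V'+\tau E']$. Here $\tau$ moves the ends of $E'$ over the first sides of $A$ and $B$, which do not belong to $f$. Hence $V'+\tau E'$ is the flip of $V'+E'$. The ear $E'$ has fewer than $l$ edges, and the induction hypothesis finishes the proof.
\end{proof}

\subsection{Leaving the real-normalized locus}
Let $\cF:=\cF(m_1+m_2)$. Its surfaces have one zero, and their periods need not be real.

\begin{proposition}\label{prop:label}
There is a locally constant function $\Lambda:\cF\to\pi_0(\cR(m_1,m_2))$ with $\Lambda(M(U,w,\eta))=[U]$.
\end{proposition}
\begin{proof}
We adapt \cite[\S5]{BS}. Let $\nu(M)$ be the number of vertical separatrices that do not tend to a pole. The sets $\{\nu\leq n\}$ are open, and $\Lambda$ is defined and locally constant on $\{\nu=0\}$. We extend it from $\{\nu<n\}$ to $\{\nu\leq n\}$.

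Let $\nu(M)=n>0$. The vertical lines from pole to pole fill finitely many strips. Their complement has an interior $I$ of finite area, possibly empty. Each side of a strip consists of two infinite separatrices and a chain of vertical saddle connections, and at least one chain is non-empty.

Suppose a small deformation displaces the successive zeros of a chain towards its strip by $\varepsilon_0,\dots,\varepsilon_t$. Then $\nu$ stays equal to $n$ exactly when $\varepsilon_0=\varepsilon_t=\max\varepsilon_i$ for every chain. Indeed, under this condition the strips persist, and otherwise a further separatrix enters a strip. So near $M$ the set $\{\nu=n\}$ is a convex cone $\mathcal K$ in period coordinates. It lies in the real hyperplane on which a given non-empty chain has vertical total period.

Small positive and negative horizontal shears push $\mathcal K$ to the two sides of this hyperplane. They define two locally constant functions $\Lambda^\pm$ on $\{\nu=n\}$. It suffices to show that $\Lambda^+=\Lambda^-$ at one point of each path component of this set.

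Each path component contains a surface with $I=\varnothing$. To see this, perturb the real parts of the periods in $I$, keeping $\partial I$ vertical, until $I$ is a union of vertical cylinders. Twist these generically, so that the closure of $I$ contains no horizontal saddle connection. Now contract $I$ horizontally. Horizontal lines cross $I$ in bounded time, so no saddle connection becomes short. The limit lies in $\cF$: it is obtained by gluing the strips by the horizontal crossing map. The strips do not change along the way, and so neither does $\nu$.

Assume now that $I=\varnothing$. If $\mathcal K$ is not the whole hyperplane, its complement is locally connected, and $\Lambda^+=\Lambda^-$. If it is, then all the inequalities above are equalities on $\mathcal K$. So all vertical saddle connections have proportional classes in $H_1(M)$. Being simple loops directed upward, they are homologous. Two of them cannot be consecutive on a side of a strip, since the subsurface they bound lies to the left of one and to the right of the other.

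A small shear therefore creates one thin strip for each of them, and these thin strips form an ear. For one sign of the shear, each new edge joins the black end of the strip on its left to the white end of the strip on its right. For the other sign, left and right are exchanged. The two maps thus differ by a flip, and $\Lambda^+=\Lambda^-$ by Proposition \ref{prop:flip}.
\end{proof}

By Proposition \ref{prop:merge}, $\Lambda$ is onto. We write $M\sim M'$, and call the surfaces \DEF{equivalent}, if $\Lambda(M)=\Lambda(M')$.

\section{Representing components by words}\label{sec:words}

We bring every surface of $\cF$ to a form in which all poles are attached to one horizontal cylinder. Then we list the moves between such forms. Assume $m:=m_1\leq m_2$. All statements remain true when the colors are exchanged, as one sees by replacing $\omega$ by $-\omega$.

\subsection{Cylinder surfaces}
Take $M(U,w,\eta)$ with $\eta$ rational and non-zero. Its regular horizontal leaves are closed, and they are not all separating, since $\operatorname{Im}\omega$ is not exact. Cut along a non-separating one and prolong the two ends to infinity. This lowers the genus and creates a black and a white pole of equal weight. Conversely, truncating and gluing two such poles is a continuous operation with a connected set of choices.

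Repeating this, we find in every component of $\cF$ a surface glued from a tree with \DEF{auxiliary poles} $\xi_i$ (black) and $\xi_i'$ (white) of weights $x_i$, for $1\leq i\leq g$. The auxiliary poles with $i<g$ will be treated like the other poles, and are understood to be glued at the end.

A \DEF{planted tree} $u(C)$ consists of a pole $u$, a list $C$ of planted trees with roots of the other color attached to $u$, and a stem at $u$ of weight $w(u(C)):=w(u)-w(C)>0$. The weight of a list is the sum of the weights of its stems. Its size $|C|$ is its number of vertices. We write $u$ for $u(\varnothing)$. Edges are read from left to right at white poles and from right to left at black poles; this is the order in which the faces pass them.

Let $S$ and $S'$ be lists with black and white roots respectively, of equal weight, which together contain every pole except $\xi_g,\xi_g'$. The \DEF{cylinder surface} $\st{S}{S'}\in\cF$ is built on a horizontal cylinder. Its top boundary consists of a segment $\mu$ followed, from left to right, by the stems of $S$. Its bottom boundary consists of a copy of $\mu$ followed, from right to left, by the stems of $S'$. The two copies of $\mu$ are glued, and the flat surfaces of the trees are attached along the stems. The component does not depend on the height, the twist, or the length of $\mu$.

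In a tree as above, let $\xi_g',u_1,v_1,\dots,u_h,v_h,\xi_g$ be the path between the last two auxiliary poles, with edges $e_1,\dots,e_{2h+1}$. Write the cyclic orders at its vertices as
\[ \xi_g':(e_1,P),\quad u_i:(e_{2i},C_i,e_{2i-1},C_i'),\quad v_i:(e_{2i},D_i,e_{2i+1},D_i'),\quad \xi_g:(e_{2h+1},Q), \]
where the capital letters are lists of planted trees.

\begin{lemma}[Straightening]\label{lem:str}
The surface glued from this tree lies in the same component of $\cF$ as each of
\begin{gather*}
\st{D_h'u_h(C_h)\cdots D_1'u_1(C_1)\,P}{C_1'v_1(D_1)\cdots C_h'v_h(D_h)\,Q},\\
\st{P\,u_1(C_1')D_1\cdots u_h(C_h')D_h}{Q\,v_h(D_h')C_h\cdots v_1(D_1')C_1}.
\end{gather*}
\end{lemma}
\begin{proof}
Give the odd edges of the path imaginary part $t$ and the even ones $-t$, and let $t$ grow from $0$ to $1$. Only the residues at $\xi_g,\xi_g'$ change, and these poles can still be glued.

The boundary of the cylinder of $u_i$ now has a valley with bottom $C_i'$. A horizontal saddle connection bridges this valley and cuts off a trapezoid; it is the stem of $u_i(C_i)$. Likewise the cylinder of $v_i$ loses a trapezoid with top $D_i'$, whose bottom is the stem of $v_i(D_i)$. The cylinders of $\xi_g'$ and $\xi_g$ lose triangles with top $P$ and bottom $Q$ respectively.

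Glued along the $e_j$, these pieces form a parallelogram. From right to left they come in the order $\xi_g',u_1,v_1,\dots,v_h,\xi_g$. The two slanted sides bound what is left of the cylinders of $\xi_g$ and $\xi_g'$. Glue these with a twist for which a horizontal saddle connection $\mu$ crosses the resulting cylinder. This gives the first surface. Negative $t$ gives the second.
\end{proof}

\subsection{Moves}
Let $\sigma$ move the first entry of a list to its end. In the following, lower-case letters are single poles, and $u,u'$ are black.

\begin{lemma}\label{lem:moves}
We have $\st{u(C)P}{v(D)Q}\sim\st{PuD}{QvC}$. Moreover:
\begin{enumerate}
\item[(R)] $\st{uP}{vQ}\sim\st{Pu}{Qv}$.
\item[(H)] $\st{uP}{vY}\sim\st{Pu(v)}{\sigma Y}$, if $w(v)<w(u)$ and $Y$ is a list of single poles.
\item[(J)] $\st{uP}{v\,y\,Q\,v'}\sim\st{uP}{v'\,v\,Q\,y}$, if $w(v)+w(v')<w(u)$.
\item[(L)] $\st{Pu'u}{Qv'Cv}\sim\st{Puu'}{QvCv'}$, if $w(C)<w(u)<w(v'Cv)$ and $w(Cv)<w(u'u)$.
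\item[(D)] $\st{Pu'u}{Qv'v}\sim\st{Puu'}{Qvv'}$, if $\min(w(u),w(u'))<w(v'v)$ and $\min(w(v),w(v'))<w(u'u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $h=1$, the path in Lemma \ref{lem:str} can be given positive weights when $w(C_1C_1')<w(u_1)$ and $w(D_1D_1')<w(v_1)$. Taking $C_1'$ and $D_1'$ empty gives the first formula, and (R) is a special case. Taking $D_1$ and $D_1'$ empty gives
\[ \st{u(C)P}{C'yQ}\sim\st{Pu(C')}{QyC}\qquad\text{if } w(CC')<w(u). \]
With $C$ empty and $C'=v$, this is (H). With $C=v$ and $C'=v'$, the left side is equivalent to $\st{uP}{vyQv'}$ by the first formula and (R). The right side is equivalent to $\st{uP}{v'vQy}$ by (H). This is (J).

For (L) take the path through $u',v,u,v'$, with $C_2=C$ and all other side lists empty. Its edges have weights
\[ t,\quad w(u')-t,\quad w(v)-w(u')+t,\quad w(u'u)-w(Cv)-t,\quad w(v'Cv)-w(u'u)+t . \]
The hypotheses say that these are all positive for some $t$. We get $\st{u(C)u'P}{vv'Q}\sim\st{Pu'u}{Qv'Cv}$, and we apply the first formula twice to the left side.

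Finally (D) is (L) with $C$ empty, read in one direction or the other. Indeed, if for instance $w(u'u)\geq w(v'v)$, then both white poles are lighter than $w(u'u)$, and we let the lighter black pole play the role of $u$.
\end{proof}

Applying the first formula repeatedly brings every tree to the front and takes it apart. So every surface in $\cF$ is equivalent to some $\st PQ$ in which $P$ and $Q$ are lists of single poles. We call such a pair a \DEF{state}, its lists \DEF{words}, and their entries \DEF{letters}. The words have lengths $\hat p=p+g-1$ and $\hat q=q+g-1$, and $\hat p+\hat q=m_1+m_2$. Any orderings of the letters give a state, and the auxiliary weights $x_i$ can be varied freely in it.

The next two moves use the second saddle point directly.

\begin{lemma}[Shift]\label{lem:shift}
If $|S_1|\equiv|S_1'|$ modulo $\gcd(|S_1S_2|,|S_1'S_2'|,m)$, then $\st{S_1S_2}{S_1'S_2'}\sim\st{S_2S_1}{S_2'S_1'}$.
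\end{lemma}
\begin{proof}
Shrink $\mu$ to a point, with generic twists. The limit has two zeros, at the top and at the bottom of the cylinder. It is given by a map $V$ with faces $A,B$, where $a=|S_1S_2|$ and $b=|S_1'S_2'|$. For short $\mu$, the cylinder surface has the map $V+\mu$, in which $\mu$ is an ear with one edge. It joins corners $i\in\ZZ/2a$ and $j\in\ZZ/2b$. The second surface of the statement corresponds to the corners $(i+2|S_1|,\,j+2|S_1'|)$ of the same $V$.

A flip adds $(1,1)$ to $(i,j)$. Next, let a chord $e$ cut off the last $i'$ sides of $A$, a side of $\mu$, and the first $j'$ sides of $B$, where $i'+j'=2m$. Then $\mu$ is also a chord of $V+e$, so we may add $(-i',j')$. Combining the two moves we may add $(0,2m)$, and the lemma follows.
\end{proof}

\begin{lemma}[Block rotation]\label{lem:block}
Let $g=1$ and $|T|=m+1$. Then $\st{S_1TS_2}{S'}\sim\st{S_1(\sigma T)S_2}{S'}$.
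\end{lemma}
\begin{proof}
Replace the list $T$ by one black pole $u$ of weight $w(T)$, and let the height of the cylinder tend to $0$ with a generic twist. We get a surface with real periods and one zero, of order $m_2$. Consider also the genus zero surface of the tree in which $T$ is attached to a white pole of weight $w(T)$. It has one zero, of order $m_1$. Glue this white pole to $u$. The results, for all heights and twists of the new cylinder, form a connected subset of $\cR(m_1,m_2)$.

Choose the twist so that the initial point of $T$ lies above the endpoint of the stem of $u$, and let the height tend to $0$. The two zeros merge, and the limit is $\st{S_1TS_2}{S'}$ with its cylinder flattened. Another twist gives $\sigma T$ in place of $T$.
\end{proof}

\section{Classification of words}\label{sec:class}

This section is combinatorial. Name the letters temporarily, and define the \DEF{sign} of a state as the product of the signs of its two orderings. The $i$-th \DEF{column} consists of the $i$-th letters of the two words. It is \DEF{balanced} if they have the same weight. By (R), the moves of Lemma \ref{lem:moves} may be applied at any column.

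A state is \DEF{symmetric} if $\hat p=\hat q$ and all columns are balanced, for generic $x_i$. It is \DEF{hyperelliptic} if in addition $m_1=m_2$. Move (D) exchanges any two adjacent balanced columns, so all symmetric states are equivalent.

\begin{proposition}\label{prop:upper}
The non-hyperelliptic states form at most two equivalence classes. They form at most one, unless the data are of even type or of type (E3). In case (E2) they form at most one.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Genus one}
Here $\hat p=p$ and $\hat q=q$. Call a permutation of the white word \DEF{allowed} if it always yields an equivalent state.

\begin{lemma}\label{lem:follow}
Suppose that all even permutations of the white word are allowed, and that either $q\geq3$, or $q=2$ and the transposition is allowed. Suppose that a heaviest black letter $u^*$ weighs at least as much as a lightest white letter $v_0$. Then states of the same sign are equivalent.
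\end{lemma}
\begin{proof}
It suffices to exchange two adjacent black letters $u',u$ at the cost of an odd permutation of the white word.

Suppose $w(v_0)<w(u'u)$. Bring $u',u$ to the end by (R), and bring $v_0$ to the end by an allowed permutation. Apply (L) with $v=v_0$ and the shortest $C$ for which $w(v'Cv)>w(u)$. Then undo the rotation. In particular, $u^*$ can be exchanged with any neighbor.

Otherwise $w(u'u)\leq w(v_0)\leq w(u^*)$. Move $u^*$ so that the black word ends in $u^*u'u$, and let the white word end in $v_0$. Move (L), with the colors exchanged, turns $u^*u'u$ into $uu'u^*$ and transposes two white letters. Then move $u^*$ back.
\end{proof}

Since $m\leq(p+q)/2$, there are three cases.

\medskip\noindent\textbf{Case 1.} $\max(p,q)\geq m+2$. Choose the colors so that $q\geq p$; then $w(u^*)\geq w(v_0)$. By Lemma \ref{lem:block}, any $m+1$ consecutive white letters may be rotated. On $m+2$ consecutive positions, the two such cycles generate a $2$-transitive group containing a $3$-cycle, and hence the alternating group. So all even permutations are allowed, and Lemma \ref{lem:follow} applies.

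\medskip\noindent\textbf{Case 2.} $\max(p,q)=m+1$. Then $|p-q|\leq2$. By Lemma \ref{lem:shift}, each word may be rotated independently. If one word has a single letter, the other has at most three, and rotations give all its even permutations. So let $p,q\geq2$, and choose the colors so that a heaviest letter is black. If $q=2$, Lemma \ref{lem:follow} applies. Assume $q\geq3$.

Choose adjacent black letters of weights $\Theta\geq\theta$, where $\Theta$ is maximal, and $\theta<\Theta$ unless all black weights are equal. We denote white letters by their weights. Since the words rotate independently, (D), (J) and (L) give the following moves anywhere in the cyclic white word:
\begin{enumerate}
\item[(a)] $xy\leftrightarrow yx$, if $x+y>\theta$;
\item[(b)] $xyz\leftrightarrow zxy$, if $x+y<\Theta$;
\item[(c)] $xyz\leftrightarrow zyx$, if $y<\theta<x+y+z$.
\end{enumerate}
Moves (a) and (c) also exchange the two chosen black letters. Consider three consecutive white letters, of weights $x\leq y\leq z$ in some order.
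\begin{itemize}
\item If $x+z<\Theta$, then (b) connects the three cyclic rotations of any arrangement.
\item If $x+y>\theta$, then (a) connects all six arrangements.
\item If $x+y\leq\theta<x+z$, then $z$ passes the other two letters by (a), and (c) reverses their order. All six arrangements are connected.
\item What remains is $x+z=\theta=\Theta$. Then (c) applies to every arrangement. If $x<y<z$, move (b) for $x,y$ and move (a) for $y,z$ connect the three choices of the middle letter, and so all six arrangements.
\end{itemize}
So the triple can be rotated, with the black word restored, unless it is \DEF{bad}: all black weights equal $\Theta$, and the triple has weights $a,a,b$ with $a+b=\Theta$. If no three white letters form a bad triple, Lemma \ref{lem:follow} applies.

Suppose a bad triple exists. The black letters are then indistinguishable, and only the cyclic word of white weights matters. The white weights are at most $\Theta$, their sum is $p\Theta$, and $q\leq p+2$. A triple of total weight at most $\Theta$ would therefore have total exactly $\Theta$, with all other letters equal to $\Theta$. No two letters would add up to $\Theta$, which is absurd. So (c) applies in the first item too, and every triple that is not bad can be permuted at will.

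Thus adjacent letters $a\neq b$ can be exchanged if $a+b\neq\Theta$. They can also be exchanged if $a+b=\Theta$ and a third weight occurs: move the nearest letter of a third weight next to them, and move it back afterwards. So all states are equivalent, unless the white word consists of $n_a$ letters $a$ and $n_b$ letters $b$, with
\[ a\neq b,\qquad n_aa+n_bb=p(a+b),\qquad n_a+n_b\leq p+2 . \]
If one of $n_a,n_b$ exceeds $p$, the other is at most $1$, and there is only one cyclic word. Otherwise $n_a=n_b=p=2$. This is (E3), and there are two cyclic words, $aabb$ and $abab$.

\medskip
In Cases 1 and 2, apart from (E3), states of the same sign are therefore equivalent. The sign can be changed by (R) if $m_1+m_2$ is odd, by Lemma \ref{lem:block} if $m_1$ is odd, and by renaming if two letters of one color have equal weight. So two classes remain only for data of even type.

\medskip\noindent\textbf{Case 3.} $p=q=m$. We first show that any two adjacent columns can be exchanged. Move (D) does this unless the black letter is strictly heavier in both columns, or the white letter is. Suppose that $T_1=u_1(v_1)$ and $T_2=u_2(v_2)$ are planted trees; then $p\geq3$. Since $\gcd(p+1,p-1,m)=1$, move (H) and Lemma \ref{lem:shift} give
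\[ \st{u_1u_2P}{v_1v_2Q}\sim\st{u_2PT_1}{v_2Q}\sim\st{PT_1T_2}{Q'},\qquad Q':=\sigma Q . \]
For a letter $u$, Lemmas \ref{lem:block} and \ref{lem:shift} give $\st{uST_2}{Q'}\sim\st{uT_2S}{Q'}\sim\st{SuT_2}{\sigma^3Q'}$. Applying this $p-2$ times leads to $\st{T_1PT_2}{Q'}$. As $\gcd(p+2,p-2,m)$ divides $2=|T_1|$, this is equivalent to $\st{PT_2T_1}{Q'}$. The latter is equivalent to the state with the two columns exchanged.

So only the \DEF{pairing} of black with white letters matters. If $w(u)>w(v)$, then (H) and Lemma \ref{lem:shift} give $\st{uP}{vY}\sim\st{uP}{v\,\sigma Y}$, and similarly with the colors exchanged. Hence, keeping an unbalanced column fixed, we may apply any $(p-1)$-cycle to the other white letters. So two pairings with a common unbalanced column are equivalent, provided that $p$ is odd or their signs agree.

We claim the same for any two non-hyperelliptic pairings $\pi,\pi'$. For $p\leq2$ there is nothing to prove. For $p\geq3$, two disjoint unbalanced pairs lie in a common pairing, of either sign if $p\geq4$. So it suffices to link an unbalanced column of $\pi$ to one of $\pi'$ by a chain of unbalanced pairs in which consecutive pairs are disjoint.

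Each pairing has at least two unbalanced columns. Let $(u_1,v_1)$ and $(u_2,v_2)$ be those of $\pi$. The link is immediate unless those of $\pi'$ are $(u_1,v_2)$ and $(u_2,v_1)$. In that case take a third column $(u_3,v_3)$ of $\pi$. If it is unbalanced, it is disjoint from $(u_1,v_2)$. If not, then one of $(u_2,v_3)$ and $(u_3,v_1)$ is unbalanced, because $w(u_2)\neq w(v_1)$, and it provides the link.

Renaming again changes the sign if a weight is repeated within one color. In (E2) only one pairing is non-hyperelliptic. This proves Proposition \ref{prop:upper} for $g=1$.

\subsection{Case of higher genera}
Let $g\geq2$ and write $\xi,\xi',x$ for $\xi_1,\xi_1',x_1$. The freedom of $x$ replaces Lemma \ref{lem:block}.

Move (D) applies to any two adjacent columns, one of which contains $\xi$. This is clear if they also contain $\xi'$; otherwise take $x$ equal to the smaller white weight. Together with (R) we get
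\begin{equation}\label{eq:M}
\st{\xi P}{vY}\sim\st{\xi\,\sigma P}{v\,\sigma Y}.
\end{equation}
For large $x$, move (J) with $u=\xi$ applies whenever $v,v'\neq\xi'$. Conjugating it by \eqref{eq:M}, we can rotate the first white letter together with any two cyclically adjacent letters of $Y$, provided $\xi'$ is first neither before nor after. These moves bring $\xi'$ to any position but the first, and they generate all even permutations of the other letters. We conclude:
\begin{itemize}
\item[($*$)] if $\xi$ is first, we may apply any even permutation to the white word, provided $\xi'$ is first neither before nor after.
\end{itemize}
The same holds with the colors exchanged. Call a state \DEF{normal} if it has the form $\st{\xi P}{v\xi'Q}$.

\medskip\noindent\textbf{(Step 1).} Every non-symmetric state is equivalent to a normal one. By (R) and ($*$), we need only treat $\st{\xi P}{\xi'Y}$. The words $P$ and $Y$ have the same total weight but differ as sequences of weights. So some simultaneous rotation of them has an unbalanced column $(u,v)$, and by symmetry we may assume $w(u)>w(v)$. Using \eqref{eq:M} and (R), write the state as $\st{P_1u\xi}{Q_1yv\xi'}$. For large $x$, move (L) with $C=v$ turns it into $\st{P_1\xi u}{Q_1\xi'vy}$. Now $\xi$ shares its column with $v$, and ($*$) applies.

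If $m_1<m_2$, a symmetric state is equivalent to a non-symmetric one, by rotating its white word $m$ times (Lemma \ref{lem:shift}). So every non-hyperelliptic state is equivalent to a normal one.

\medskip\noindent\textbf{(Step 2).} Normal states of the same sign are equivalent. By ($*$) we may permute the other white letters evenly. After applying (R) once, we may do the same for the black letters. If $\hat p=2$ or $\hat q=2$, this suffices.

Otherwise we must change the signs of both words. Apply (R), bring $\xi$ to the last position but one by ($*$), and apply (R) backward twice. Now $\xi$ is first and $\xi'$ is third, and the two signs have been multiplied by $(-1)^{\hat p-1}$ and $(-1)^{\hat q-1}$. Then \eqref{eq:M} multiplies them by $(-1)^{\hat p}$ and $(-1)^{\hat q}$, and ($*$) makes the state normal again.

\medskip\noindent\textbf{(Step 3).} If $\hat p=\hat q=2$, there is only one normal state; this covers (E2). Otherwise assume $\hat q\geq3$, and suppose that the data are not of even type. We change the sign of a state in which $\xi$ is first and $\xi'$ is not, keeping this property.
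\begin{itemize}
\item If a weight is repeated within one color, rename.
\item If $\hat p+\hat q$ is odd, use \eqref{eq:M}.
\item If $m$ is odd and $\hat q$ is even, rotate the white word $m$ times, having placed $\xi'$ so that it does not become first.
\item If $m$ and $\hat q$ are odd, take $x$ large. Then (H) and Lemma \ref{lem:shift} give $\st{\xi P}{vY}\sim\st{\xi P}{v\,\sigma^mY}$.
\end{itemize}
This completes the proof of Proposition \ref{prop:upper}. \qed

\section{Component count for moduli space}\label{sec:count}

It remains to separate the classes. Our invariants are locally constant on $\cF(\vec m)$. A state and its image under $\Lambda$ lie in the same component of that space once the zero is broken up, so the invariants can be evaluated on states.

\subsection{Invariants}
Let $k=2$ and $m_1=m_2$. A surface is \DEF{hyperelliptic} if it has an involution $\iota$ exchanging the zeros, with $\iota^*\omega=-\omega$ and $M/\iota\cong\mathbb P^1$.

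\begin{lemma}\label{lem:hyp}
The hyperelliptic surfaces form a union of components. A state gives such a component if and only if it is hyperelliptic.
\end{lemma}
\begin{proof}
The condition is closed. It is open because $\iota$ acts as $-1$ on $H^1(M,\Sigma;\CC)$, so it persists under all changes of the period coordinates. The same holds for surfaces with one zero, and the two notions correspond when the zero is broken into two of equal order \cite{KZ}.

On $\st PQ$ with generic $x_i$ and long $\mu$, such an involution must be the half-turn of the main cylinder that preserves $\mu$. This half-turn extends to the surface exactly when the state is symmetric. It then has $2g+2$ fixed points: the zero, the midpoint of $\mu$, and two points in each of the $g$ cylinders.
\end{proof}

\begin{lemma}\label{lem:par}
For data of even type and any $k$, states of opposite signs give different components.
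\end{lemma}
\begin{proof}
Number the poles $p_1,\dots,p_n$ by color and weight, and let $c_j$ be their residues. Let $D=\sum(m_i/2)z_i$, where the $z_i$ are the zeros. With a fixed branch of the square root for each color, define
\[ \mathrm{ev}:H^0(M,D)\to\CC^n,\qquad f\mapsto\big(\sqrt{c_j}\,f(p_j)\big)_j . \]
The residue theorem for $ff'\omega$ shows that the image is isotropic for the standard quadratic form. Since $K_M-D$ is linearly equivalent to $D-\sum p_j$, Riemann--Roch shows that the image has dimension $n/2$. Put $L=\{t\in\CC^n: t_{2j}=i\,t_{2j-1}\text{ for all }j\}$ and
\[ \epsilon:=\dim\mathrm{ev}^{-1}(L)\bmod 2 . \]
This is the parity of a theta characteristic on the nodal curve obtained by identifying $p_{2j-1}$ with $p_{2j}$. By \cite{Mu} and \cite[Theorem 1.10]{Ha}, the parity of $h^0$ of a theta characteristic is constant in flat families of nodal curves. So $\epsilon$ does not change when the weights vary, when zeros collide, or when a cylinder degenerates to a node.

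Stretching the auxiliary cylinders, we see that $\epsilon$ of a state equals the same invariant of the torus on which $\xi_i,\xi_i'$, for $i<g$, are left as poles. On this torus, any two letters of one color can be deformed to have equal weights. Transposing them then composes $\mathrm{ev}$ with a reflection. A reflection exchanges the two families of maximal isotropic subspaces, so it changes $\epsilon$. Thus every transposition of letters changes $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:spor}
In case (E3), the space $\cF(3,3)$ is disconnected.
\end{lemma}
\begin{proof}
Let $\pi:M\to\mathbb P^1$ be the double cover that sends both zeros to $\infty$. The trace $\pi_*\omega$ vanishes to order at least $3$ at $\infty$. Let $\mathcal C$ be the smooth curve of forms $t\,dt/N(t)$, up to rescaling $t$, where $N$ has six distinct non-zero roots and the residues are those of $\omega$. The condition $\pi_*\omega\in\mathcal C$ is Zariski open, so it defines a connected or empty subset of each component of $\cF(3,3)$. It therefore suffices to show that every point of $\mathcal C$ is a trace, and that $\mathcal C$ is disconnected.

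Given $N$, choose a cubic $A$ with $A^2\equiv N \bmod t^2$ and with its two top coefficients generic. Then $H=(A^2-N)/t^2$ is a square-free quartic, by Bertini's theorem, and it has no common root with $N$. On the torus $y^2=H(t)$, the form
\[ \omega=\frac{(A+ty)\,dt}{2Ny} \]
has a triple zero at both points at infinity, and one simple pole over each root of $N$. Its trace is $t\,dt/N$.

The forms with $N$ even are the pull-backs under $t\mapsto t^2$ of the forms with three poles of weights $a+b$, $a$, $b$. They make up a closed curve in $\mathcal C$, and hence a union of components.

Not every form in $\mathcal C$ is even. To see this, say that $a<b$ and that the black weights are $a+b$. Join the two black poles to one white pole of weight $b$, by edges of weights $b-a$ and $a$. Attach the two white poles of weight $a$ to the first black pole, and the last white pole to the second. This tree gives a form with a zero of order $4$, which we break into zeros of orders $3$ and $1$. If all the resulting forms were even, the limit would be invariant under a non-trivial involution fixing its zero. Such a zero has odd order, a contradiction.
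\end{proof}

\subsection{Component count}

\begin{proof}[Proof of Theorem \ref{thm:main}]
States exist for all weights, so $\cM$ is non-empty. Assume first that there is at most one cusp. Our invariants do not depend on the labels of the zeros, so we may count the components of $\cR(\vec m)$.

\medskip\noindent\textbf{Two saddle points.} Every component is the class of a state. Hyperelliptic states exist exactly when the data are symmetric, and they are all equivalent. With Lemma \ref{lem:hyp} this proves (A). Non-hyperelliptic states exist except in case (E1), and Proposition \ref{prop:upper} gives the upper bounds in (B).

For data of even type, non-hyperelliptic states of both signs exist, except in case (E2). This is clear if the data are not symmetric. If they are symmetric and $\hat q\geq3$, apply a transposition or a $3$-cycle to the white word of a symmetric state. Lemma \ref{lem:par} then gives two components. In case (E3), use Lemma \ref{lem:spor} and the fact that every component of $\cF(3,3)$ meets $\cR(3,3)$.

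\medskip\noindent\textbf{More saddle points.} Let $m_1$ be the smallest odd order if there is one, and the smallest order otherwise. Put $m'=m_2+\dots+m_k$. Then $m_1\neq m'$, and $(m_1,m')$ is of even type exactly when $\vec m$ is. By Proposition \ref{prop:merge}, breaking up the second zero maps $\pi_0(\cR(m_1,m'))$ onto $\pi_0(\cR(\vec m))$. So there is one component if the data are not of even type. If they are, there are at most two, and exactly two by Lemma \ref{lem:par}.

\medskip\noindent\textbf{At least two cusps.} Now $s$ is free. A state, with generic twists, keeps the same map under a small change of $s$. So $s$ can be varied in a state without leaving the component of $\cM$. Choose $s$ generic, so that the data are neither symmetric nor of type (E3). By the above, there are at most two classes, and if there are two, they are interchanged by transposing two white letters. This transposition is realized by a path in $s$ that exchanges the two weights. Hence $\cM$ is connected.
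\end{proof}

\end{document}
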